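\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BG}{\mathbb G}
\newcommand{\FS}{\mathfrak S}
\newcommand{\FA}{\mathfrak A}
\newcommand{\cM}{\mathcal M}
\newcommand{\tA}{\tilde A}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\tdet}{det}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\edc}{edc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Permanent v. determinant via unique factorization]{Permanent v. determinant with symmetry: a short proof via unique factorization}
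\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landsberg and Ressayre showed that, for $m\geq 3$, the smallest equivariant determinantal representation of the $m\times m$ permanent has size $\binom{2m}{m}-1$. We give a short proof that uses no structure theory of algebraic groups. Modulo the permanent, every determinantal representation has a canonical kernel vector, and the lower bound is a count of the multidegrees that occur in it. The same count shows that Grenet's representation is optimal among those that respect the rescaling of rows and columns.
\end{abstract}

\maketitle

\section{Introduction}

The permanent of an $m\times m$ matrix of variables $y=(y_{ij})$ is
$$
\perm_m(y)=\sum_{\sigma\in\FS_m}y_{1\sigma(1)}\cdots y_{m\sigma(m)}.
$$
A {\it determinantal representation} of $\perm_m$ of size $n$ is a matrix
$$
\tA(y)=\Lambda+\sum_{i,j}y_{ij}A_{ij},\qquad \Lambda,A_{ij}\in\cM_n(\BC),
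$$
whose determinant is $\perm_m(y)$. Valiant \cite{Val} conjectured that the least possible size, $\dc(\perm_m)$, is not bounded by a polynomial in $m$. Grenet \cite{Gre} showed that $\dc(\perm_m)\leq 2^m-1$. Mignon and Ressayre \cite{MR} showed that $\dc(\perm_m)\geq m^2/2$, and a recent preprint \cite{OAI} reports a cubic lower bound.

Landsberg and Ressayre \cite{LR} determined the least size exactly when $\tA$ is required to carry the symmetries of the permanent. For a homogeneous polynomial $P$, let $\BG_P$ be the group of invertible linear substitutions that multiply $P$ by a scalar.

\begin{definition}[\cite{LR}]\label{def}
The representation $\tA$ {\it respects} an element $g\in\BG_{\perm_m}$ if there is $\gamma\in\BG_{\tdet_n}$ such that
\begin{equation}\label{lift}
\tA(gy)=\gamma(\tA(y))\qquad\text{for all }y.
\end{equation}
It respects a subgroup if it respects each of its elements, and it is {\it equivariant} if it respects $\BG_{\perm_m}$. The least size of an equivariant representation is denoted $\edc(\perm_m)$.
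\end{definition}

Separating \eqref{lift} into its constant and linear parts gives the formulation in \cite{LR}. The two groups are classical. By Frobenius \cite{Fro}, $\BG_{\tdet_n}$ consists of the maps
\begin{equation}\label{frob}
Z\mapsto BZC^{-1}\quad\text{and}\quad Z\mapsto BZ^TC^{-1},\qquad B,C\in\GL_n(\BC).
\end{equation}
By Marcus and May \cite{MM}, for $m\geq3$ the group $\BG_{\perm_m}$ is generated by the permutations of rows, the permutations of columns, transposition, and the torus $T$ of rescalings $y_{ij}\mapsto a_ib_jy_{ij}$ with $a_i,b_j\in\BC^*$.

\section{Results}

\subsection{Main Theorem}

Our purpose is to give a simple proof of the following.

\begin{theorem}[Landsberg--Ressayre]\label{main}
For every $m\geq 3$,
$$\edc(\perm_m)=\binom{2m}{m}-1.$$
\end{theorem}

The argument of \cite{LR} starts from von zur Gathen's theorem \cite{vzG} on the singular locus of the permanent, which forces $\Lambda$ to have rank $n-1$. It then makes a group of lifts $\gamma$ act on $\BC^n$, using a Levi decomposition, Malcev's theorem and a finite cover of the torus, and follows a chain of irreducible submodules. The arXiv text carries this out for the symmetries acting on rows, and omits the case of the full group as similar.

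We let the symmetries act on functions on the hypersurface $\{\perm_m=0\}$ instead. To each $\tA$ we attach a canonical space of such functions, of dimension at most $n$, so there is no need to choose the lifts compatibly. Apart from the descriptions of the two groups, we quote only the two textbook facts in \S\ref{facts}. In particular we do not assume von zur Gathen's theorem.

Several of the ideas have been used before. The link between determinantal representations and modules over a hypersurface ring belongs to the theory of matrix factorizations \cite{Eis80}. The work closest to ours is that of Sheshadri \cite{She}. For a different family of polynomials, he uses unique factorization to write the adjugate as a product of two kernel vectors, and obtains a linear lower bound from their degrees. We use the same factorization in Lemma~\ref{origin}, and then study the span of the entries of one of the vectors. Lemma~\ref{descent} is related to the passage from determinantal representations to branching programs studied in \cite{IL,CKV}.

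\subsection{Grenet's formula}

The method also applies to smaller groups.

\begin{theorem}\label{partial}
Let $m\geq3$. A determinantal representation of $\perm_m$ has size at least $2^m-1$ if it respects either
\begin{enumerate}
\item[(a)] the permutations and rescalings of the rows, or
\item[(b)] the torus $T$.
\end{enumerate}
Grenet's representation, of size $2^m-1$, respects both groups.
\end{theorem}

Case (a) is from \cite{LR}. We have not found case (b), which involves no permutations, in the literature.

\subsection{An equivariant representation}

The upper bound in Theorem~\ref{main} comes from the construction of \cite{LR}, which we write in coordinates and normalize differently. Put $[m]=\{1,\dots,m\}$. By a {\it pair of size $k$} we mean a pair $(I,J)$ of $k$-element subsets of $[m]$. The number of pairs of size less than $m$ is
\begin{equation}\label{count}
\sum_{k=0}^{m-1}\binom mk^2=\binom{2m}{m}-1,
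\end{equation}
and so is the number of pairs of positive size.

\begin{proposition}\label{upper}
Index the columns of $\tA$ by the pairs of size less than $m$ and its rows by the pairs of positive size, and define it by
\begin{equation}\label{construction}
(\tA(y)x)_{I,J}=x_{I,J}-\frac1{|I|}\sum_{i\in I,\ j\in J}y_{ij}\,x_{I\setminus i,\,J\setminus j},
\end{equation}
where $x_{[m],[m]}$ is read as $0$. After possibly changing the sign of one row, $\tA$ is an equivariant determinantal representation of $\perm_m$, for $m\geq 3$.
\end{proposition}

\subsection{Overview}

Modulo $\perm_m$, the matrix \eqref{construction} annihilates the vector of all proper subpermanents, which has one entry for each pair of size less than $m$. We show that the kernel vector of any equivariant representation involves the multidegrees of all these entries. In \S\ref{prelim} we construct this vector and find one such multidegree in each degree. In \S\ref{proofs} we use permutations to obtain the others.

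\section{Preliminaries on the kernel}\label{prelim}

Throughout, $m\geq3$, $P=\perm_m$ and $R=\BC[y]/(P)$. The sign $\equiv$ denotes congruence modulo $P$. In this section $\tA$ is an arbitrary determinantal representation of $P$ of size $n$.

\subsection{Facts from commutative algebra}\label{facts}

\begin{itemize}
\item If nonconstant polynomials $f_1,\dots,f_r$ have pairwise coprime leading monomials for some monomial order, then each $f_i$ is a nonzerodivisor modulo $(f_1,\dots,f_{i-1})$ \cite[Prop.~15.15]{Eis95}.
\item (Nagata's criterion.) If $p$ is a prime element of a Noetherian domain $S$ and $S[1/p]$ is a unique factorization domain (UFD), then $S$ is a UFD \cite[Lemma~19.20]{Eis95}.
\end{itemize}

\subsection{Unique factorization modulo the permanent}

The first lemma also follows from \cite{vzG} and Grothendieck's theorem on factorial complete intersections \cite[Exp.~XI]{Gro}. We prove it directly.

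\begin{lemma}\label{ufd}
The ring $R$ is a UFD, and its units are the nonzero constants.
\end{lemma}

\begin{proof}
Let $P_k$ be the permanent of the upper left $k\times k$ block of $y$. For $2\le k\le m$,
$$
P_k=y_{kk}P_{k-1}+Q_k,\qquad Q_k=\sum_{i,j<k}y_{ik}\,y_{kj}\,\frac{\partial P_{k-1}}{\partial y_{ij}}.
$$
Solving for $y_{kk}$ shows that $L_k=(\BC[y]/(P_k))[1/P_{k-1}]$ is a localization of the polynomial ring in the other variables. Hence $L_k$ is a UFD.

Take the lexicographic order in which the variables are read row by row, each row from right to left. The leading monomial of $P_k$ is $\prod_{i+j=k+1}y_{ij}$, and these monomials are pairwise coprime. By the first fact, applied to $P_m,P_{m-1},P_{m-2}$, the localization maps
$$
R\longrightarrow L_m,\qquad R/(P_{m-1})\longrightarrow L_{m-1}/(Q_m)
$$
are injective. In particular $R$ is a graded domain, so its units are constants. If $Q_m$ is irreducible in $L_{m-1}$, then $P_{m-1}$ is prime in $R$, and Nagata's criterion finishes the proof.

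Now $L_{m-1}$ is a polynomial ring in the variables of the last row and column, over a domain $D$. The element $Q_m$ is a bilinear form in $(y_{im})_{i<m}$ and $(y_{mj})_{j<m}$, with matrix $H=(\partial P_{m-1}/\partial y_{ij})$ over $D$. The last diagonal entry of $H$ is the unit $P_{m-2}$. So $Q_m$ can only factor nontrivially as a product of two linear forms, one in each set of variables, and then all $2\times2$ minors of $H$ vanish in $D$. But at the $(m-1)\times(m-1)$ matrix
$$
\Id_{m-3}\oplus\begin{pmatrix}1&1\\1&-1\end{pmatrix}
$$
we have $P_{m-1}=0$ and $P_{m-2}=1$, while the lower right $2\times 2$ minor of $H$ equals $-2$.
\end{proof}

\subsection{The kernel vector}

The adjugate of $\tA$ satisfies $\tA\adj(\tA)=\adj(\tA)\tA=P\Id_n$. It is nonzero modulo $P$, because $\tr(\adj(\tA)A_{11})=\partial P/\partial y_{11}$. Hence $\tA$ has rank $n-1$ over the fraction field of $R$. By Lemma~\ref{ufd} we may clear denominators and common factors from a nonzero vector in its kernel. This gives $u\in\BC[y]^n$ such that
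$$
\ker(\tA:R^n\to R^n)=Ru,
$$
and $u$ is unique modulo $P$ up to a nonzero constant factor. Let
$$
U\subset R\quad\text{be the $\BC$-linear span of the $n$ entries of }u.
$$
Then $n\geq\dim U$. All our lower bounds come from this inequality.

\begin{lemma}\label{invariance}
If $\tA$ respects $g\in\BG_P$, then $U$ is stable under $f(y)\mapsto f(g^2y)$.
\end{lemma}

\begin{proof}
The square of either map in \eqref{frob} is a map of the first kind. So $\tA(g^2y)=B\tA(y)C^{-1}$ for some $B,C\in\GL_n(\BC)$. Since $g^2$ induces an automorphism of $R$, both $u(g^2y)$ and $Cu(y)$ generate the kernel of this matrix in $R^n$. Thus $u(g^2y)\equiv\lambda Cu(y)$ with $\lambda\in\BC^*$.
\end{proof}

Define $w\in\BC[y]^n$ by
\begin{equation}\label{kernel}
\tA u=Pw.
\end{equation}
The next lemma recovers von zur Gathen's result that $\Lambda$ has rank $n-1$.

\begin{lemma}\label{origin}
The vector $u(0)$ is nonzero and spans $\ker\Lambda$. The vector $w(0)$ is not in the image of $\Lambda$.
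\end{lemma}

\begin{proof}
Modulo $P$, the columns of $\adj(\tA)$ lie in the kernel of $\tA$. So $\adj(\tA)\equiv uv^T$ for some $v\in\BC[y]^n$ with $v\not\equiv0$. From $uv^T\tA\equiv0$ we get $v^T\tA=Pz^T$ for some $z\in\BC[y]^n$. Multiply this identity and \eqref{kernel} by the adjugate, and cancel $P$:
$$
v^T=z^T\adj(\tA)\equiv(z^Tu)\,v^T,\qquad u=\adj(\tA)\,w\equiv u\,(v^Tw).
$$
As $R$ is a domain, $z^Tu\equiv v^Tw\equiv1$.

Now set $y=0$. The vectors $u(0)$ and $v(0)$ are nonzero, so $\adj(\Lambda)=u(0)v(0)^T\neq0$. Together with $\Lambda u(0)=0$, this proves the first claim. The second follows from $v(0)^T\Lambda=0$ and $v(0)^Tw(0)=1$.
\end{proof}

\subsection{Monomials of the kernel vector}

Write $u=\sum_\mu u_\mu\,\mu$, where $\mu$ runs over the monomials and $u_\mu\in\BC^n$. The coefficients with $\deg\mu<m$ depend only on $u$ modulo $P$.

\begin{lemma}\label{descent}
Suppose that $\tA$ respects the scalings $y\mapsto ty$, $t\in\BC^*$. Then for each $\sigma\in\FS_m$ and each $0\leq k<m$, the monomial $y_{1\sigma(1)}\cdots y_{m\sigma(m)}$ has a divisor $\mu$ of degree $k$ with $u_\mu\neq0$.
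\end{lemma}

\begin{proof}
By Lemma~\ref{invariance}, $U$ is stable under all scalings, so it is graded by degree. Since $u(0)\neq0$, it contains $1$. Thus $\phi(u)\equiv1$ for some linear form $\phi$ on $\BC^n$. This gives $\phi(u(0))=1$, and $\phi(u_\mu)=0$ for $0<\deg\mu<m$. By Lemma~\ref{origin}, $\Lambda$ is injective on $\ker\phi$.

Comparing coefficients of $\mu$ in \eqref{kernel} gives
$$
\sum_{y_{ij}\mid\mu}A_{ij}\,u_{\mu/y_{ij}}=
\begin{cases}
w(0)-\Lambda u_\mu&\text{if $\mu$ is a monomial of $P$,}\\
-\Lambda u_\mu&\text{if }0<\deg\mu<m.
\end{cases}
$$
In the first case the right side is nonzero by Lemma~\ref{origin}. In the second it is nonzero whenever $u_\mu\neq0$, because $u_\mu\in\ker\phi$. When it is nonzero, so is some $u_{\mu/y_{ij}}$. Starting from $y_{1\sigma(1)}\cdots y_{m\sigma(m)}$, we may therefore remove one variable at a time so that each resulting monomial has a nonzero coefficient in $u$.
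\end{proof}

\section{Proofs of the results on representations of $\perm_m$}\label{proofs}

\begin{proof}[Proof of Proposition~\ref{upper}]
For a pair $(I,J)$ of size less than $m$, let $x_{I,J}$ be the permanent of the submatrix of $y$ with rows $I$ and columns $J$, with $x_{\emptyset,\emptyset}=1$. Expand a subpermanent along each of its rows and average. This shows that $\tA x$ has the entry $-P$ in position $([m],[m])$ and zeros elsewhere. If we delete row $([m],[m])$ and column $(\emptyset,\emptyset)$ and order the remaining pairs by size, we get a triangular matrix with ones on the diagonal. So Cramer's rule for $x_{\emptyset,\emptyset}$ gives $\det\tA=\pm P$.

The rescaling $y_{ij}\mapsto a_ib_jy_{ij}$ turns $\tA$ into $B\tA C^{-1}$, where $B$ and $C$ are diagonal with the entry $\prod_{i\in I}a_i\prod_{j\in J}b_j$ in position $(I,J)$. Permuting the rows or columns of $y$, or transposing $y$, relabels the pairs and so permutes the rows and columns of $\tA$. Thus \eqref{lift} holds for a set of generators of $\BG_P$, and hence for the whole group. Changing the sign of a row only conjugates the maps $\gamma$ within $\BG_{\tdet_n}$.
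\end{proof}

For the lower bounds, grade $R$ by the degree in each row and each column of $y$. The torus $T$ acts on the graded pieces by distinct characters, so every $T$-stable subspace of $R$ is graded. For a pair $(I,J)$, let $U_{I,J}$ consist of the elements of $U$ that are homogeneous of degree one in each row of $I$ and each column of $J$, and of degree zero in all other rows and columns.

We also note that the alternating group $\FA_m$ is generated by squares, namely the $3$-cycles. It is transitive on the $k$-element subsets of $[m]$, because for $m\geq3$ each subset is preserved by a transposition.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\tA$ be equivariant of size $n$. Every element of $T$ is a square in $T$. So by Lemma~\ref{invariance}, $U$ is stable under $T$, hence graded, and it is stable under $\FA_m\times\FA_m$.

Fix $0\leq k<m$. By Lemma~\ref{descent}, some entry of $u$ contains a monomial $\prod_{i\in I}y_{ii}$ with $|I|=k$. The graded component of that entry containing this monomial has degree less than $m$, so it is nonzero in $R$. Thus $U_{I,I}\neq0$. The group $\FA_m\times\FA_m$ is transitive on the pairs of size $k$, so $U_{I',J'}\neq0$ for every such pair $(I',J')$. By \eqref{count},
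$$
n\geq\dim U\geq\sum_{k=0}^{m-1}\binom mk^2=\binom{2m}{m}-1.
$$
Proposition~\ref{upper} shows that this size is attained.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{partial}]
Both groups contain the scalings, so Lemma~\ref{descent} applies.

In case (a), repeat the preceding proof with the grading by row degrees alone. For each proper subset $I\subset[m]$, it gives a nonzero element of $U$ of degree one in the rows of $I$ and zero in the others. Hence $\dim U\geq2^m-1$.

In case (b) we use a covering count of the kind familiar from monotone lower bounds \cite{JS}. Fix $0\leq k<m$. Since $U$ is graded, Lemma~\ref{descent} gives for each $\sigma\in\FS_m$ a set $I$ of size $k$ with $U_{I,\sigma(I)}\neq0$. A given pair $(I,J)$ satisfies $\sigma(I)=J$ for only $k!\,(m-k)!$ permutations. So $U_{I,J}\neq0$ for at least $\binom mk$ pairs of size $k$. Summing over $k$ gives $\dim U\geq2^m-1$.

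Up to signs, Grenet's matrix is given by
$$
(\tA(y)x)_I=x_I-\sum_{i\in I}y_{i,|I|}\,x_{I\setminus i},\qquad\emptyset\neq I\subseteq[m],
$$
with $x_{[m]}$ read as $0$. Identify $I$ with the pair $(I,\{1,\dots,|I|\})$ and expand subpermanents along their last column. The proof of Proposition~\ref{upper} then shows that this matrix has determinant $\pm P$ and respects $T$ and the row permutations.
\end{proof}

\begin{remark}
The argument distinguishes the permanent from the determinant only in Lemma~\ref{ufd}. For the determinant, the $2\times2$ minors of $H$ do vanish in $D$, and $\BC[y]/(\tdet_m)$ is not a UFD. This is consistent with the fact that $\tdet_m$ has an equivariant representation of size $m$.
\end{remark}

\begin{thebibliography}{CKV23}

\bibitem[CKV23]{CKV}
A.~Chatterjee, M.~Kumar, and B.~L. Volk, \emph{Determinants vs.\ algebraic branching programs}, arXiv:2308.04599 (2023).

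\bibitem[Eis80]{Eis80}
D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[Eis95]{Eis95}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics, vol.~150, Springer, 1995.

\bibitem[Fro97]{Fro}
G.~Frobenius, \emph{\"Uber die Darstellung der endlichen Gruppen durch lineare Substitutionen}, Sitzungsber. Preuss. Akad. Wiss. Berlin (1897), 994--1015.

\bibitem[Gre11]{Gre}
B.~Grenet, \emph{An upper bound for the permanent versus determinant problem}, manuscript, 2011.

\bibitem[Gro68]{Gro}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem[IL16]{IL}
C.~Ikenmeyer and J.~M. Landsberg, \emph{On the complexity of the permanent in various computational models}, arXiv:1610.00159 (2016).

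\bibitem[JS82]{JS}
M.~Jerrum and M.~Snir, \emph{Some exact complexity results for straight-line computations over semirings}, J. ACM \textbf{29} (1982), 874--897.

\bibitem[LR15]{LR}
J.~M. Landsberg and N.~Ressayre, \emph{Permanent v. determinant: an exponential lower bound assuming symmetry and a potential path towards Valiant's conjecture}, arXiv:1508.05788 (2015).

\bibitem[MM62]{MM}
M.~Marcus and F.~C. May, \emph{The permanent function}, Canad. J. Math. \textbf{14} (1962), 177--189.

\bibitem[MR04]{MR}
T.~Mignon and N.~Ressayre, \emph{A quadratic bound for the determinant and permanent problem}, Int. Math. Res. Not. (2004), no.~79, 4241--4253.

\bibitem[Ope26]{OAI}
OpenAI, \emph{A cubic lower bound for border determinantal complexity of the permanent}, preprint, github.com/openai/math, September 2026.

\bibitem[She26]{She}
K.~Sheshadri, \emph{Determinant boundaries and gaps in determinantal complexity}, arXiv:2611.03554 (2026).

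\bibitem[Val79]{Val}
L.~G. Valiant, \emph{Completeness classes in algebra}, Proc. 11th ACM Symposium on Theory of Computing, 1979, 249--261.

\bibitem[vzG87]{vzG}
J.~von~zur Gathen, \emph{Permanent and determinant}, Linear Algebra Appl. \textbf{96} (1987), 87--100.

\end{thebibliography}

\end{document}
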